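\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\fib}{fib}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\PL}{\mathbb P^1}
\newcommand{\bfk}{\mathbf k}
\newcommand{\co}{\mathcal O}
\newcommand{\cl}{\mathcal L}
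\newcommand{\scrt}{\mathscr T}
\newcommand{\bS}{\mathbb S}
\newcommand{\vc}{\vec c}
\newcommand{\vx}{\vec x}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\Lg}{L\mathfrak g}
\newcommand{\SDH}{\mathcal{SD}\widetilde{\mathcal H}(\X)}

\begin{document}

\title[Twisted quantum loop algebras via Hall algebras: a short proof]
{A short proof of the Hall algebra realization of twisted quantum loop algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Ruan constructed a homomorphism from the twisted quantum loop algebra of a valued star-shaped graph to the semi-derived Ringel-Hall algebra of a weighted projective line whose marked points have arbitrary degrees. We give a short proof of their theorem. The twisted Serre relation, originally obtained by stratifying bundles of rank two and computing their Hall numbers recursively, is deduced from one interpolation lemma on the projective line. The other relations between the central vertex and a branch are deduced from two short exact sequences.
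\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Ringel and Green \cite{Rin90,Gr95} found the Chevalley generators of a quantum group in the Hall algebra of a quiver. The loop generators of Drinfeld \cite{Dr88,Be94,Da12} appear instead in Hall algebras of curves. Kapranov \cite{Ka97} discovered this for the projective line and quantum affine $\mathfrak{sl}_2$; see also \cite{BK01,BS12}. Schiffmann \cite{Sch04} and Dou--Jiang--Xiao \cite{DJX12} extended it to simply-laced star-shaped graphs, using the weighted projective lines of Geigle--Lenzing \cite{GL87} with rational marked points. The type $A_2^{(2)}$ was studied by Herr \cite{He23} by means of a noncommutative curve.

Lu and Ruan \cite{LR26} allowed marked points of any degree. They proved that the resulting weighted projective line $\X$ realizes a \emph{twisted} quantum loop algebra $\tU_v(\Lg)$, through a homomorphism
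\[
\Omega:\tU_v(\Lg)\longrightarrow\SDH
\]
to the semi-derived Ringel-Hall algebra of Lu--Peng \cite{LP21}, which generalizes Bridgeland's Hall algebra \cite{Br13}.

\subsection{Goal}

The proof in \cite{LR26} has two long parts. In the first \cite[\S8]{LR26}, the relations between the central vertex and a branch are checked one at a time, using Hubery's formulas for the imaginary root vectors \cite{Hu} and several lemmas of \cite{DJX12}. The second \cite[\S9 and Appendix A]{LR26} treats the twisted Serre relation. There the extensions between line bundles are divided into strata, the strata are counted with Green's formula, and the Hall numbers on each stratum are found by solving recursions. Our goal is to replace both parts by short direct arguments.

\subsection{Main results}

We prove \cite[Theorem 7.1]{LR26} for all weights, all degrees and all finite fields, with the same images of the generators; see Theorem \ref{thm:main}. The proof has three ingredients.

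\begin{enumerate}
\item The relations involving the generators $H_{\mu,m}$ are formal consequences of the quadratic relations among the $X^\pm_{\mu,m}$, and each Serre relation follows from a single instance of it (Lemmas \ref{lem:cartan} and \ref{lem:polar}).
\item The quadratic relations between the central vertex and a branch follow from the two exact sequences \eqref{eq:two}.
\item For a marked point of degree $d$, the remaining instance of the twisted Serre relation compares two numbers of subsheaves of a bundle of rank two. These numbers always equal $q^d$ and $1$. The reason is that, in a globally generated bundle of rank two and degree $d-1$ on $\PL$, each of the $q^d+1$ lines in the fibre at that point lies on exactly one line subbundle of non-negative degree (Lemma \ref{lem:interp}).
\end{enumerate}

Besides the basic properties of $\coh(\X)$ and $\SDH$, we quote two classical identities in the Hall algebra of $\PL$, and the theorems of Ringel--Green--Xiao and Beck through which $\Omega$ is defined on a branch. No result proved in \cite{LR26} is used.

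Several of the techniques are known. Reductions like (1) were developed for quantum affine algebras by Beck \cite[\S4]{Be94} and Damiani \cite[\S\S7, 9]{Da12}, and the reduction of Serre relations to degree zero goes back to Grojnowski and Nakajima; see \cite[\S10.4]{Na01}. Shifting loop indices by $\ad H$, as we do in (2), is a device of \cite{DJX12,LR26}. The first step of (3), namely the reformulation \eqref{eq:reduced}, is taken from \cite[\S9]{LR26}. Lemma \ref{lem:interp} is a geometric form of rational function reconstruction \cite[\S5.7]{GG13}. The main new point is its application to the Serre relation. For a different, shuffle-algebraic, treatment of the Drinfeld--Serre relations of twisted quantum affine algebras, see Negu\c{t}--Wang \cite{NW26}.

\subsection{Organization}

Sections \ref{sec:wpl}--\ref{sec:hall} fix the notation for weighted projective lines, quantum loop algebras and Hall algebras; the two formal lemmas are in \S\ref{sec:qla}. In \S\ref{sec:hom} we define $\Omega$, state the theorem and reduce it to two propositions. These are proved in \S\ref{sec:rel} and \S\ref{sec:serre}.

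\section{Weighted projective lines and coherent sheaves}\label{sec:wpl}

Let $\bfk=\F_q$ and $v=\sqrt q$. Dimensions are over $\bfk$ unless stated otherwise.

Fix distinct closed points $\lambda_1,\dots,\lambda_{\mathbf t}$ of $\PL=\PL_\bfk$ and positive integers $p_1,\dots,p_{\mathbf t}$. Let $f_i$ be the irreducible form defining $\lambda_i$, let $d_i$ be its degree, and put $\bfk_i=\F_{q^{d_i}}$. The weighted projective line $\X$ has coordinate ring
\[
\bfk[T_0,T_1,X_1,\dots,X_{\mathbf t}]/(X_i^{p_i}-f_i),\qquad \deg T_0=\deg T_1=\vc,\quad \deg X_i=\vx_i,\quad p_i\vx_i=d_i\vc .
\]
We write $\co(l)=\co(l\vc)$. The Euler form $\dim\Hom-\dim\Ext^1$ on $K_0=K_0(\coh(\X))$ is denoted by $\langle-,-\rangle$, and its symmetrization by $(-,-)$. The following facts are standard; see \cite{GL87,Ku09}, and \cite{Sch04,BS13} for (W3).

\begin{enumerate}
\item[(W1)] The category $\coh(\X)$ is hereditary, with finite-dimensional $\Hom$ and $\Ext^1$. Line bundles have endomorphism ring $\bfk$. If $E$ is a bundle and $T$ is a torsion sheaf, then $\Hom(T,E)=0=\Ext^1(E,T)$. There is no $\Hom$ or $\Ext^1$ between torsion sheaves with disjoint supports.

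\item[(W2)] The category $\scrt_i$ of torsion sheaves supported at $\lambda_i$ is equivalent to that of nilpotent representations over $\bfk_i$ of the cyclic quiver with $p_i$ vertices. Its simple objects $S_{ij}$ ($j\in\Z/p_i$) are the cokernels of $X_i:\co(l\vc+(j-1)\vx_i)\to\co(l\vc+j\vx_i)$, for any $l$. For $T\in\scrt_i$,
\[
\dim\Hom(\co(l\vc+j\vx_i),T)=d_i[T:S_{ij}],\qquad
\dim\Ext^1(T,\co(l\vc+j\vx_i))=d_i[T:S_{i,j+1}],
\]
where $[T:S]$ is the Jordan--H\"older multiplicity.

\item[(W3)] There is an exact fully faithful functor $\coh(\PL)\to\coh(\X)$ whose image is closed under extensions. It sends $\co_{\PL}(l)$ to $\co(l)$ and preserves supports. We regard $\coh(\PL)$ as a subcategory of $\coh(\X)$; in particular $\langle\co(a),\co(b)\rangle=b-a+1$.

\item[(W4)] The group $K_0$ is free, with basis $\alpha_\star=\widehat\co$, $\delta=\widehat{\co(1)}-\widehat\co$ and $\alpha_{[i,j]}=\widehat S_{ij}$ for $1\le j<p_i$. We have $\sum_{j\in\Z/p_i}\widehat S_{ij}=d_i\delta$ and $(\delta,-)=0$.
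\end{enumerate}

\section{Quantum loop algebras}\label{sec:qla}

All algebras are over $\Q(v)$, with $v=\sqrt q$. We write $[a,b]_u=ab-uba$, $[a,b]=[a,b]_1$ and $[n]_u=(u^n-u^{-n})/(u-u^{-1})$, and we put
\[
\bS_u(a,b;y)=aby-[2]_u\,ayb+yab .
\]

\subsection{Quantum loop algebras of star-shaped graphs}

The valued star-shaped graph of $\X$ has a central vertex $\star$ and vertices $[i,j]$, $1\le j<p_i$, on its $i$-th branch. Put $d_\star=1$ and $d_{[i,j]}=d_i$. The Cartan matrix, and with it the Kac--Moody algebra $\mathfrak g$, is given by $d_\mu c_{\mu\nu}=(\alpha_\mu,\alpha_\nu)$. Its nonzero entries are
\[
c_{\mu\mu}=2,\qquad c_{\star,[i,1]}=-d_i,\qquad c_{[i,1],\star}=c_{[i,j],[i,j\pm1]}=-1 .
\]
Put $v_\mu=v^{d_\mu}$, $u_{\mu\nu}=v_\mu^{c_{\mu\nu}}=u_{\nu\mu}$ and $d_{\mu\nu}=\max\{d_\mu,d_\nu\}$. For $m\ne0$ let $b_{\mu\nu m}=[kc_{\mu\nu}]_{v_\mu}/k$ if $m=kd_{\mu\nu}$ with $k\in\Z$, and $b_{\mu\nu m}=0$ otherwise.

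The algebra $\tU_v(\Lg)$ has generators $X^\pm_{\mu,m}$ ($m\in d_\mu\Z$), $H_{\mu,m}$ ($0\neq m\in d_\mu\Z$), and invertible generators $K_\mu,K'_\mu,C,C'$. Define
\begin{equation}\label{eq:exp}
\begin{split}
\psi_\mu(z)=\sum_{m\ge0}\psi_{\mu,m}z^m&=\exp\Big((v_\mu-v_\mu^{-1})\sum_{m>0}H_{\mu,m}z^m\Big),\\
\varphi_\mu(z)=\sum_{m\ge0}\varphi_{\mu,-m}z^m&=\exp\Big(-(v_\mu-v_\mu^{-1})\sum_{m>0}H_{\mu,-m}z^m\Big).
\end{split}
\end{equation}
Symbols whose indices are out of range are zero. The defining relations are the following.

\begin{enumerate}
\item[(R1)] $C,C'$ are central, the $K_\mu,K'_\mu$ commute with each other and with all $H_{\nu,n}$, and
\[
K_\mu X^\pm_{\nu,n}=u_{\mu\nu}^{\pm1}X^\pm_{\nu,n}K_\mu,\qquad K'_\mu X^\pm_{\nu,n}=u_{\mu\nu}^{\mp1}X^\pm_{\nu,n}K'_\mu .
\]
\item[(R2)] For $m,n>0$,
\[
[H_{\mu,\pm m},H_{\nu,\pm n}]=0,\qquad [H_{\mu,m},H_{\nu,-n}]=\delta_{mn}\,b_{\mu\nu m}\frac{C^m-C'^m}{v_\nu-v_\nu^{-1}} .
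\]
\item[(R3)] For $m>0$ and $b=b_{\mu\nu m}$,
\begin{align*}
[H_{\mu,m},X^+_{\nu,n}]&=b\,X^+_{\nu,n+m},& [H_{\mu,-m},X^+_{\nu,n}]&=b\,C'^mX^+_{\nu,n-m},\\
[H_{\mu,-m},X^-_{\nu,n}]&=-b\,X^-_{\nu,n-m},& [H_{\mu,m},X^-_{\nu,n}]&=-b\,C^mX^-_{\nu,n+m}.
\end{align*}
\item[(R4)] $(v_\mu-v_\mu^{-1})[X^+_{\mu,m},X^-_{\nu,n}]=\delta_{\mu\nu}\big(C^{-n}K_\mu\psi_{\mu,m+n}-C'^mK'_\mu\varphi_{\mu,m+n}\big)$.
\item[(R5)] $[X^\pm_{\mu,m},X^\pm_{\nu,n}]=0$ if $c_{\mu\nu}=0$, and for all $\mu,\nu$,
\[
[X^\pm_{\mu,m+d_{\mu\nu}},X^\pm_{\nu,n}]_{u_{\mu\nu}^{\pm1}}+[X^\pm_{\nu,n+d_{\mu\nu}},X^\pm_{\mu,m}]_{u_{\mu\nu}^{\pm1}}=0 .
\]
\item[(R6)] If $\mu\ne\star$ and $c_{\mu\nu}=-1$, then $\Sym_{m_1,m_2}\bS_{v_\mu}(X^\pm_{\mu,m_1},X^\pm_{\mu,m_2};X^\pm_{\nu,n})=0$.
\item[(R7)] If $\nu=[i,1]$, then
\[
\Sym_{m_1,m_2}\sum_{t=0}^{d_i-1}v^{d_i-1-2t}\,\bS_{v_\nu}\big(X^\pm_{\star,m_1\pm(d_i-1-t)},X^\pm_{\star,m_2\pm t};X^\pm_{\nu,n}\big)=0 .
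\]
\end{enumerate}
Here $\Sym$ is the sum over both orders of $m_1,m_2$. This is the presentation of \cite[\S3.3]{LR26}, with a misprinted sign in the relation for $K'_\mu$ corrected as in \cite[\S\S3.1, 5.1]{LR26}.

Inspection of the relations shows that $\tU_v(\Lg)$ has an involution $\omega$ with
\begin{equation}\label{eq:omega}
X^\pm_{\mu,m}\mapsto-v_\mu^{\mp1}X^\mp_{\mu,-m},\qquad H_{\mu,m}\mapsto-H_{\mu,-m},\qquad K_\mu\leftrightarrow K'_\mu,\qquad C\leftrightarrow C' .
\end{equation}
For (R2) one uses that $b_{\mu\nu m}/(v_\nu-v_\nu^{-1})$ is symmetric in $\mu,\nu$. The involution exchanges the two lines of (R3), and the two signs in (R5)--(R7). The relations are also homogeneous for the $K_0\times K_0$-grading
\begin{equation}\label{eq:deg}
\begin{gathered}
|X^+_{\mu,n}|=(0,\alpha_\mu+n\delta),\qquad |X^-_{\mu,n}|=(\alpha_\mu-n\delta,0),\qquad |K_\mu|=|K'_\mu|=(\alpha_\mu,\alpha_\mu),\\
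|H_{\mu,m}|=(0,m\delta),\qquad |H_{\mu,-m}|=(m\delta,0)\quad(m>0),\qquad |C|=|C'|=(\delta,\delta).
\end{gathered}
\end{equation}

\subsection{Two reductions}

In this subsection $\mathcal A$ is an algebra containing elements named like the generators above. We assume that $K_\mu,K'_\mu,C,C'$ are invertible, that (R1) holds, that $C^r-C'^r$ is not a zero divisor for any $r>0$, and that an automorphism of $\mathcal A$ acts on these elements by \eqref{eq:omega}.

\begin{lemma}\label{lem:cartan}
If \textup{(R4)} and \textup{(R5)} hold in $\mathcal A$, then \textup{(R2)} and \textup{(R3)} hold whenever $\mu=\star$ or $\nu=\star$.
\end{lemma}

\begin{proof}
Put $D=d_{\mu\nu}$, which is a multiple of $d_\mu$ and $d_\nu$. Write $u=u_{\mu\nu}$ and $X_n=X^+_{\nu,n}$. For $s\in d_\mu\Z$ let
\begin{align*}
P_{s,n}&=[\psi_{\mu,s+D},X_n]-u\,\psi_{\mu,s}X_{n+D}+u^{-1}X_{n+D}\psi_{\mu,s},\\
P'_{s,n}&=C'^D\big(u^{-1}\varphi_{\mu,s+D}X_n-uX_n\varphi_{\mu,s+D}\big)-[\varphi_{\mu,s},X_{n+D}].
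\end{align*}
Take the commutator of $[X^+_{\mu,m+D},X_n]_u+[X_{n+D},X^+_{\mu,m}]_u=0$ with $X^-_{\mu,s-m}$. By (R4) and (R1) we get
\begin{equation}\label{eq:PP}
C^{m-s}K_\mu P_{s,n}=u\,C'^mK'_\mu P'_{s,n}.
\end{equation}
This holds for all $m\in d_\mu\Z$ if $\mu\neq\nu$. If $\mu=\nu$ it holds for $m=n$, since the relation is then $[X_{n+D},X_n]_u=0$.

We claim that $P_{s,n}=P'_{s,n}=0$. If $\mu\ne\nu$, comparing $m=0$ with $m=d_\mu$ in \eqref{eq:PP} gives $(C^{d_\mu}-C'^{d_\mu})P'_{s,n}=0$, and the claim follows. If $\mu=\nu=\star$, then $D=1$, and by definition $P_{s,n}=0$ for $s<0$ and $P'_{s,n}=0$ for $s\geq0$. So the claim again follows from \eqref{eq:PP}.

Regard $\Xi=(X_n)_n$ as a family of elements of $\mathcal A$, and let $\tau$ be the operator on such families which replaces the index $n$ by $n+D$. With $y=z^D\tau$ and $y'=C'^Dz^D\tau^{-1}$, the claim reads
\[
\psi_\mu(z)\,\Xi\,\psi_\mu(z)^{-1}=\frac{1-u^{-1}y}{1-uy}\,\Xi,\qquad
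\varphi_\mu(z)\,\Xi\,\varphi_\mu(z)^{-1}=\frac{1-uy'}{1-u^{-1}y'}\,\Xi .
\]
Conjugation commutes with $y$ and $y'$, so we may take logarithms of these operators:
\[
[\log\psi_\mu(z),\Xi]=\sum_{k>0}\frac{u^k-u^{-k}}k\,y^k\,\Xi,\qquad
[\log\varphi_\mu(z),\Xi]=-\sum_{k>0}\frac{u^k-u^{-k}}k\,y'^k\,\Xi .
\]
As $(u^k-u^{-k})/k=(v_\mu-v_\mu^{-1})b_{\mu,\nu,kD}$, this is the first line of (R3). The second follows by \eqref{eq:omega}.

Now let $m>0$ and apply $\ad H_{\mu,m}$ to the relation (R4) for $[X^+_{\nu,s},X^-_{\nu,0}]$. By (R3) and (R4),
\[
K_\nu[H_{\mu,m},\psi_{\nu,s}]-C'^sK'_\nu[H_{\mu,m},\varphi_{\nu,s}]=b_{\mu\nu m}(C^m-C'^m)\,C'^sK'_\nu\,\varphi_{\nu,s+m}.
\]
The cases $s>0$ and $s<0$ give
\[
[H_{\mu,m},\psi_\nu(z)]=0,\qquad [H_{\mu,m},\varphi_\nu(z)]=-b_{\mu\nu m}(C^m-C'^m)z^m\varphi_\nu(z).
\]
Hence $\ad H_{\mu,m}$ kills $\log\psi_\nu(z)$ and sends $\log\varphi_\nu(z)$ to $-b_{\mu\nu m}(C^m-C'^m)z^m$. Together with \eqref{eq:omega}, this is (R2).
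\end{proof}

\begin{lemma}\label{lem:polar}
Suppose that \textup{(R3)} holds in $\mathcal A$ for $\mu,\nu\in\{\star,[i,1]\}$. If one of the relations \textup{(R6)}, \textup{(R7)} between these two vertices holds with upper signs and $m_1=m_2=n=0$, then it holds with both signs and all indices.
\end{lemma}

\begin{proof}
Write $d=d_i$. The derivation $\partial_{\mu,k}=C'^{\min\{k,0\}}\ad H_{\mu,k}$ sends $X^+_{\nu,n}$ to $b_{\mu\nu k}X^+_{\nu,n+k}$. If $d\nmid k$, then $\partial_{\star,k}$ kills all $X^+_{[i,1],n}$, and $b_{\star\star k}\neq0$. If $k=rd\neq0$, the $2\times2$ matrix $(b_{\mu\nu k})$ has determinant
\[
\frac{[k]_v\,[r]_{v^d}}{kr}\big((v^k+v^{-k})^2-d\big),
\]
which is nonzero because $q^{|k|}\ge2^d>d$. So for either vertex $\mu$ and any $0\ne k\in d_\mu\Z$, some derivation of $\mathcal A$ sends each $X^+_{\mu,n}$ to $X^+_{\mu,n+k}$ and kills the $X^+$ of the other vertex.

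Let $R(m_1,m_2;n)$ be the left-hand side of the relation with upper signs. It is symmetric in $m_1,m_2$, and these derivations send it to
\[
R(m_1,m_2;n+k)\qquad\text{or}\qquad R(m_1+k,m_2;n)+R(m_1,m_2+k;n).
\]
From $R(0,0;0)=0$ we get successively $R(0,0;n)=0$, then $2R(k,0;n)=0$, and then $R(k,k';n)=-R(k+k',0;n)=0$. The lower signs follow by \eqref{eq:omega}.
\end{proof}

\section{Semi-derived Ringel-Hall algebras}\label{sec:hall}

Consider $\Z_2$-graded complexes $N=(N^0\rightleftarrows N^1)$ of coherent sheaves on $\X$. For a sheaf $A$, the complexes $C_A$ and $C^*_A$ consist of $A$ in degree $1$ and in degree $0$, respectively. The complexes $K_A$ and $K^*_A$ have $A$ in both degrees, with $(d^0,d^1)=(1,0)$ and $(0,1)$, respectively. Isomorphism classes of complexes are multiplied by
\[
[L][N]=v^{\langle L^0,N^0\rangle+\langle L^1,N^1\rangle}\sum_{[Y]}\frac{|\Ext^1(L,N)_Y|}{|\Hom(L,N)|}\,[Y],
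\]
where $\Ext^1(L,N)_Y$ is the set of extensions with middle term $Y$. The algebra $\SDH$ is obtained by imposing $[N]=[K\oplus N/K]$ for every acyclic subcomplex $K\subset N$, and then inverting the classes of acyclic complexes. It is graded by $|N|=(\widehat N^0,\widehat N^1)$.

We write $e_A=[C_A]$, $e^*_A=[C^*_A]$, $k_A=[K_A]$ and $k^*_A=[K^*_A]$. Exchanging the two degrees of a complex gives an involution $\sigma$ of $\SDH$ with $\sigma(e_A)=e^*_A$ and $\sigma(k_A)=k^*_A$. We use the following facts from \cite[\S\S3--4]{LP21}.

\begin{enumerate}
\item[(H1)] The elements $k_A,k^*_A$ depend only on $\widehat A$, and extend multiplicatively to elements $k_\alpha,k^*_\alpha$ for $\alpha\in K_0$. The products $e_Ak_\alpha k^*_\beta e^*_B$ form a basis of $\SDH$.
\item[(H2)] If $|a|=(\beta^0,\beta^1)$ and $\beta=\beta^1-\beta^0$, then $k_\alpha a=v^{(\alpha,\beta)}ak_\alpha$ and $k^*_\alpha a=v^{-(\alpha,\beta)}ak^*_\alpha$.
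\item[(H3)] If $F^E_{AB}$ is the number of subsheaves $B'\subset E$ with $B'\cong B$ and $E/B'\cong A$, then
\[
e_Ae_B=v^{\langle A,B\rangle}\sum_{[E]}\frac{|\Ext^1(A,B)_E|}{|\Hom(A,B)|}\,e_E
=v^{\langle A,B\rangle}\sum_{[E]}F^E_{AB}\,\frac{|\Aut A|\,|\Aut B|}{|\Aut E|}\,e_E .
\]
\end{enumerate}
The group algebra of $K_0\times K_0$ is a domain. So by (H1) the central element $k_\delta^r-(k^*_\delta)^r$ is not a zero divisor for $r>0$.

\begin{lemma}\label{lem:cross}
If all nonzero maps $A\to B$ and $B\to A$ are injective, then
\[
[e^*_A,e_B]=\sum_{0\ne f:A\to B}v^{-\langle A,\coker f\rangle}\,k_Ae_{\coker f}\;-\sum_{0\ne g:B\to A}v^{-\langle B,\coker g\rangle}\,k^*_Be^*_{\coker g}.
\]
\end{lemma}

\begin{proof}
The extensions of $C^*_A$ by $C_B$ are the complexes $N_f$ with $d^0=f\in\Hom(A,B)$ and $d^1=0$. Thus $e^*_Ae_B=\sum_f[N_f]$. If $f$ is injective with cokernel $T$, then $K_A\subset N_f$ has quotient $C_T$. Since $\Hom(K_A,C_T)=0=\Ext^1(K_A,C_T)$, we get $[N_f]=[K_A\oplus C_T]=v^{-\langle A,T\rangle}k_Ae_T$. Applying $\sigma$ gives the corresponding formula for $e_Be^*_A$. The two terms $[C^*_A\oplus C_B]$ cancel in the commutator.
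\end{proof}

\section{The homomorphism \texorpdfstring{$\Omega$}{Omega}}\label{sec:hom}

We now define the images of the generators, and denote them by the same letters. First,
\begin{equation}\label{eq:torus}
K_\mu=k_{\alpha_\mu},\qquad K'_\mu=k^*_{\alpha_\mu},\qquad C=k_\delta,\qquad C'=k^*_\delta .
\end{equation}

\subsection{Root vectors of \texorpdfstring{$\star$}{the central vertex}}

For a closed point $x\in\PL$ of degree $d_x$ and a partition $\rho$ with $\ell(\rho)$ parts, let $S_x^{(\rho)}$ be the torsion sheaf on $\PL$ of type $\rho$ at $x$. For $l\in\Z$ and $m>0$ put
\begin{equation}\label{eq:star}
\begin{gathered}
X^+_{\star,l}=\frac{-1}{q-1}\,e_{\co(l)},\qquad X^-_{\star,l}=\frac{v}{q-1}\,e^*_{\co(-l)},\qquad
\psi_{\star,m}=\frac{v^{-m}}{q-1}\sum_{0\ne f:\co\to\co(m)}e_{\coker f},\\
H_{\star,m}=\frac{[m]_v}{m}\sum_{x:\,d_x\mid m}d_x\sum_{|\rho|=m/d_x}\ \prod_{j=1}^{\ell(\rho)-1}(1-q^{jd_x})\,\frac{e_{S_x^{(\rho)}}}{|\Aut S_x^{(\rho)}|},\\
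\varphi_{\star,-m}=\sigma(\psi_{\star,m}),\qquad H_{\star,-m}=-\sigma(H_{\star,m}).
\end{gathered}
\end{equation}
We quote two identities in the Hall algebra of $\PL$. The first is that these elements satisfy \eqref{eq:exp}. Both sides of \eqref{eq:exp} factor over the closed points, and at $x$ this is the identity $\sum_r\mathsf q_rz^r=\exp\sum_r(1-t^r)\mathsf p_rz^r/r$ between one-row Hall--Littlewood functions and power sums, with $t=q^{-d_x}$; see \cite[III.2, III.3, and III.7, Example 2]{Mac95}. The second is Kapranov's relation \cite{Ka97,BK01}:
\begin{equation}\label{eq:kap}
[e_{\co(m+1)},e_{\co(n)}]_{q}+[e_{\co(n+1)},e_{\co(m)}]_{q}=0\qquad(m,n\in\Z).
\end{equation}

\subsection{Root vectors of a branch}\label{sub:branch}

Fix $i$ with $p_i\geq2$, and write
\[
p=p_i,\qquad d=d_i,\qquad w=v^d,\qquad \kappa=w-w^{-1},\qquad\text{so that}\quad q^d-1=w\kappa .
\]
We abbreviate $X^\pm_{j,r}=X^\pm_{[i,j],rd}$ and $H_{j,r}=H_{[i,j],rd}$. Let $M\in\scrt_i$ be the uniserial sheaf whose composition factors are $S_{i0},S_{i,p-1},\dots,S_{i2}$ from the top down. Thus $\widehat M=d\delta-\alpha_{[i,1]}$.

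Let $\tU_i$ be the algebra presented by $C^{\pm d}$, $C'^{\pm d}$, the generators attached to the vertices $[i,j]$, and the relations among them. This is Drinfeld's presentation of quantum affine $\mathfrak{sl}_p$ at the parameter $w$, with doubled torus. It is generated by its torus, the $X^\pm_{j,0}$, $X^-_{1,1}$ and $X^+_{1,-1}$. Indeed, (R4) produces $H_{1,\pm1}$, then (R3) produces all $X^\pm_{1,r}$ and $X^\pm_{2,r}$, and one continues along the branch; finally (R4) gives all $H_{j,r}$. The next statement is known, and it serves as the definition of $\Omega$ on the branch.

\begin{proposition}[cf. \cite{Be94,X97,Hu}]\label{prop:branch}
There is a unique homomorphism $\Omega_i:\tU_i\to\SDH$ given by \eqref{eq:torus} and
\begin{equation}\label{eq:branch}
\begin{aligned}
X^+_{j,0}&\mapsto-(w\kappa)^{-1}e_{S_{ij}},&\qquad X^-_{j,0}&\mapsto\kappa^{-1}e^*_{S_{ij}},\\
X^-_{1,1}&\mapsto-w\kappa^{-1}k_M^{-1}e_M,& X^+_{1,-1}&\mapsto\kappa^{-1}(k^*_M)^{-1}e^*_M .
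\end{aligned}
\end{equation}
It preserves degrees, and $\sigma\Omega_i=\Omega_i\omega$.
\end{proposition}

\begin{proof}
We recall the construction in order to fix the normalization. Work first modulo the central elements $k_\alpha k^*_\alpha-1$. By \cite{Rin90,Gr95,X97} and \cite[Theorem 4.9]{LP21}, the elements $E_j=-(w\kappa)^{-1}e_{S_{ij}}$, $F_j=\kappa^{-1}e^*_{S_{ij}}$ and $k_{S_{ij}}$, for $j\in\Z/p$, satisfy the Drinfeld--Jimbo relations of $U_w(\widehat{\mathfrak{sl}}_p)$. Beck's theorem \cite[Theorem 4.7]{Be94} then gives a homomorphism on $\tU_i$ sending $X^+_{j,0},X^-_{j,0}$ to $E_j,F_j$. It sends $X^-_{1,1}$ to a nonzero multiple of
\[
k_M^{-1}\big[\cdots[[E_0,E_{p-1}]_{w^{-1}},E_{p-2}]_{w^{-1}}\cdots,E_2\big]_{w^{-1}},
\]
and $X^+_{1,-1}$ to a nonzero multiple of $k_M$ times the same bracket of the $F_j$. By (H3), each commutator adds one composition factor at the socle, so the two brackets are nonzero multiples of $e_M$ and $e^*_M$. Composing with an automorphism $X^\pm_{j,r}\mapsto a^rX^\pm_{j,r}$, $H_{j,r}\mapsto a^rH_{j,r}$, we obtain the stated image of $X^-_{1,1}$. That of $X^+_{1,-1}$ is then forced by (R4) and Lemma \ref{lem:cross}.

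Since $k_\alpha k^*_\alpha$ has degree $(2\alpha,2\alpha)$ and $K_0$ is torsion-free, the quotient map is injective on each homogeneous component of $\SDH$. The elements \eqref{eq:torus} and \eqref{eq:branch} have the degrees \eqref{eq:deg}, so the homomorphism lifts to $\SDH$. Uniqueness and $\sigma\Omega_i=\Omega_i\omega$ are checked on the generators.
\end{proof}

\begin{remark}
The formulas \eqref{eq:branch} are the normalization of \cite[\S6.1]{LR26}; see Proposition 6.2 there, with $j=1$. As they determine $\Omega_i$, our root vectors are those of \cite[Theorem 7.1]{LR26}. The scalar $a$ absorbs the choice of conventions for the braid group action, and \eqref{eq:base} below shows that no other value of it would be compatible with (R5).
\end{remark}

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 7.1]{LR26}}]\label{thm:main}
For every weighted projective line $\X$ as in \S\ref{sec:wpl}, the assignments \eqref{eq:torus} and \eqref{eq:star} and the maps $\Omega_i$ define a $\Q(v)$-algebra homomorphism
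\[
\Omega:\tU_v(\Lg)\longrightarrow\SDH .
\]
\end{theorem}

\begin{proof}
The images of the generators have the degrees \eqref{eq:deg}, so (R1) follows from (H2). The involution $\sigma$ acts on them by \eqref{eq:omega}. Hence $\mathcal A=\SDH$ satisfies the standing assumptions of Lemmas \ref{lem:cartan} and \ref{lem:polar}.

The relations within one branch hold by Proposition \ref{prop:branch}. Root vectors of different branches commute by (W1), (H2), (H3) and Lemma \ref{lem:cross}, and this is all that the relations require of them. It remains to treat the pairs of vertices containing $\star$.

For $\mu=\nu=\star$, the relation (R4) is Lemma \ref{lem:cross} with $A=\co(-n)$ and $B=\co(m)$, and (R5) is \eqref{eq:kap} together with its image under $\sigma$. Between $\star$ and $[i,j]$, the relations (R4) and (R5) are Proposition \ref{prop:quad} and its image under $\sigma$. Lemma \ref{lem:cartan} now gives (R2) and (R3). Finally, (R6) and (R7) between $\star$ and $[i,1]$ follow from Proposition \ref{prop:serre} and Lemma \ref{lem:polar}.
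\end{proof}

\section{Relations between root vectors of \texorpdfstring{$\star$ and $[i,j]$}{the centre and a branch}}\label{sec:rel}

We keep the notation of \S\ref{sub:branch}, and put
\[
S=S_{i1},\qquad \co'(l)=\co(l\vc+\vx_i),\qquad x_l=e_{\co(l)},\qquad y_l=e_{\co'(l)} .
\]
Multiplication by $X_i$ and by $X_i^{p-1}$ gives the exact sequences
\begin{equation}\label{eq:two}
0\to\co(l)\to\co'(l)\to S\to0,\qquad 0\to\co'(l)\to\co(l+d)\to M\to0 .
\end{equation}

\subsection{Commutation with line bundles}

\begin{lemma}\label{lem:table}
For all $l\in\Z$ we have
\begin{align*}
[e_S,x_l]_{w^{-1}}&=\kappa y_l,& [e_S,y_l]_w&=0,& [e^*_S,x_l]&=0,& [e^*_S,y_l]&=-\kappa k^*_Sx_l,\\
[e_M,y_l]_{w^{-1}}&=\kappa x_{l+d},& [e_M,x_l]_w&=0,& [e^*_M,y_l]&=0,& [e^*_M,x_{l+d}]&=-\kappa k^*_My_l .
\end{align*}
\end{lemma}

\begin{proof}
Write either sequence in \eqref{eq:two} as $0\to L\to L'\to T\to0$. Then $\End T=\bfk_i$. By (W2), the spaces $\Ext^1(T,L)$ and $\Hom(L',T)$ are one-dimensional over $\bfk_i$, while $\Hom(L,T)=0=\Ext^1(T,L')$. In particular,
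\begin{equation}\label{eq:unique}
\text{every non-split extension of $T$ by $L$ is isomorphic to $L'$.}
\end{equation}
So (H3) gives
\[
e_Le_T=e_{L\oplus T},\qquad e_Te_L=w^{-1}e_{L\oplus T}+\kappa e_{L'},\qquad e_Te_{L'}=e_{L'\oplus T}=w\,e_{L'}e_T ,
\]
which proves the first two columns. Lemma \ref{lem:cross} gives $[e^*_T,e_L]=0$, which is the third column, and $[e^*_T,e_T]=w\kappa(k_T-k^*_T)$. Since $(\widehat T,\widehat L)=-d$, (H2) yields
\[
\kappa[e^*_T,e_{L'}]=\big[[e^*_T,e_T],e_L\big]_{w^{-1}}=w\kappa\,[k_T-k^*_T,e_L]_{w^{-1}}=-\kappa^2k^*_Te_L .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:H1}
We have $[H_{1,1},x_l]=-x_{l+d}$ and $[H_{1,-1},x_{l+d}]=-C'^dx_l$.
\end{lemma}

\begin{proof}
By (R4) in the branch, $H_{1,1}=k_M[X^+_{1,0},X^-_{1,1}]$. Using $(\widehat M,\widehat S)=-2d$, and then $\sigma$, we get
\[
\kappa^2H_{1,1}=w^{-2}e_Se_M-e_Me_S,\qquad \kappa^2H_{1,-1}=e^*_Me^*_S-w^{-2}e^*_Se^*_M .
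\]
Lemma \ref{lem:table} gives $[e_Se_M,x_l]=w\kappa\,y_le_M$ and $[e_Me_S,x_l]=\kappa\,e_My_l$. Hence
\[
\kappa^2[H_{1,1},x_l]=-\kappa[e_M,y_l]_{w^{-1}}=-\kappa^2x_{l+d}.
\]
By the same lemma and $e^*_Sk^*_M=w^2k^*_Me^*_S$,
\[
\kappa^2[H_{1,-1},x_{l+d}]=-\kappa\big(k^*_My_le^*_S-w^{-2}e^*_Sk^*_My_l\big)=\kappa k^*_M[e^*_S,y_l]=-\kappa^2k^*_Mk^*_Sx_l ,
\]
and $k^*_Mk^*_S=C'^d$.
\end{proof}

\subsection{The relations (R4) and (R5)}

\begin{proposition}\label{prop:quad}
For all $l,r\in\Z$ and $2\le j<p$, the following elements vanish:
\[
[x_l,X^-_{1,r}],\qquad [x_{l+d},X^+_{1,r}]_{w^{-1}}+[X^+_{1,r+1},x_l]_{w^{-1}},\qquad [x_l,X^\pm_{j,r}] .
\]
\end{proposition}

\begin{proof}
Let $R(l,r)$ be one of these expressions. We first show that it vanishes for one value of $r$ and all $l$. For the first and the third take $r=0$, and use (W2), (H3) and Lemma \ref{lem:cross}. For the second take $r=-1$. As $(\widehat M,\widehat\co)=d$, Lemma \ref{lem:table} gives
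\begin{equation}\label{eq:base}
[x_{l+d},X^+_{1,-1}]_{w^{-1}}=(w\kappa)^{-1}(k^*_M)^{-1}[x_{l+d},e^*_M]=w^{-1}y_l=-[X^+_{1,0},x_l]_{w^{-1}} .
\end{equation}

Now let $\epsilon=\pm1$. Take $h=H_{1,\epsilon}$ for the first two expressions, and $h=H_{j-1,\epsilon}$ for the third, where we use induction on $j$. Then $[h,x_l]=\zeta x_{l+\epsilon d}$ for a central element $\zeta$ independent of $l$. For $h=H_{1,\epsilon}$ this is Lemma \ref{lem:H1}. For $j>2$ we have $\zeta=0$: by induction and (R1), $x_l$ commutes with all $X^\pm_{j-1,r}$, $K_{[i,j-1]}$ and $K'_{[i,j-1]}$, hence with $h$ by (R4) in the branch. By (R3) in the branch we therefore have
\[
[h,R(l,r)]=\zeta R(l+\epsilon d,r)+\zeta'R(l,r+\epsilon)
\]
with $\zeta'$ central and invertible. So the vanishing for all $l$ passes from $r$ to $r\pm1$.
\end{proof}

\section{The Serre relation}\label{sec:serre}

We keep the notation of \S\ref{sec:rel}. A pair $(a,t)$ will always consist of integers $a,t\ge0$ with $a+t=d-1$.

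\subsection{Line subbundles through a point of degree \texorpdfstring{$d$}{d}}

For a bundle $W$ on $\PL$ put $\fib(W)=\Ext^1(S,W)$. This plays the role of the fibre of $W$ at $\lambda_i$. By (W1) and (W2), $\fib$ is an exact functor from bundles on $\PL$ to vector spaces over $\End S=\bfk_i$, and $\dim_{\bfk_i}\fib(W)$ is the rank of $W$. A torsion sheaf on $\PL$ of degree less than $d$ does not have $\lambda_i$ in its support. Hence, for bundles $W\subset W'$ of the same rank,
\begin{equation}\label{eq:small}
\deg W'-\deg W<d\quad\Longrightarrow\quad \fib(W)\xrightarrow{\ \sim\ }\fib(W').
\end{equation}

Let $V$ be an extension of $\co(a)$ by $\co(t)$ for some pair $(a,t)$. Then $V$ is a bundle on $\PL$ of degree $d-1$, and $\dim\Hom(\co,V)=d+1$. Let $\cl(V)$ be the set of line subbundles of $V$ of degree $\geq0$, where a subbundle is a subsheaf with torsion-free quotient. A line subbundle has a nonzero map to $\co(t)$ or to $\co(a)$, so its degree is at most $d-1$.

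\begin{lemma}\label{lem:interp}
The map $L\mapsto\fib(L)$ is a bijection from $\cl(V)$ to the set of the $q^d+1$ lines in the $\bfk_i$-plane $\fib(V)$.
\end{lemma}

\begin{proof}
If $L\ne L'$ lie in $\cl(V)$, then $L\oplus L'$ is a subsheaf of $V$ of rank two and degree $\geq0$. By \eqref{eq:small}, $\fib(V)=\fib(L)\oplus\fib(L')$. So the map is injective.

Let $\ell\subset\fib(V)$ be a line, and fix $0\ne\eta\in\fib(\co)$. The $\bfk$-linear map
\[
\Hom(\co,V)\longrightarrow\fib(V)/\ell,\qquad s\mapsto s_*\eta,
\]
goes from dimension $d+1$ to dimension $d$, so it kills some $s\ne0$. The saturation $L$ of $s(\co)$ lies in $\cl(V)$. By \eqref{eq:small} applied to $s(\co)\subset L$, the vector $s_*\eta$ spans $\fib(L)$. Hence $\fib(L)=\ell$.
\end{proof}

\subsection{Hall numbers}

For a sheaf $E$ on $\X$ put
\[
N(E)=\sum_{(a,t)}F^E_{\co'(a),\,\co(t)},\qquad N'(E)=\sum_{(a,t)}F^E_{\co(a),\,\co'(t)} .
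\]

\begin{lemma}\label{lem:count}
Either $N(E)=N'(E)=0$, or $N(E)=q^d$ and $N'(E)=1$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ and $\mathcal B'$ be the sets of subsheaves of $E$ counted by $N(E)$ and $N'(E)$, and suppose that one of them is nonempty. Then $E$ is a bundle, and $\Hom(E,S)$ is one-dimensional over $\bfk_i$ by (W1) and (W2). So there is a unique $V\subset E$ with $E/V\cong S$. The class $\xi\in\fib(V)=\Ext^1(S,V)$ of this extension is nonzero, because $E$ is torsion-free.

Let $B\in\mathcal B\sqcup\mathcal B'$, with pair $(a,t)$, and put $L=B\cap V$. If $B\in\mathcal B$, then $B\subset V$, since $\Hom(\co(t),S)=0$. If $B\in\mathcal B'$, then $B+V=E$, since $\Hom(\co(a),S)=0$. In both cases the first sequence in \eqref{eq:two} shows that $L\cong\co(t)$ and $V/L\cong\co(a)$. Thus Lemma \ref{lem:interp} applies to $V$, and $L\in\cl(V)$. Moreover $B$ is determined by $L$, because $B/L$ is the torsion subsheaf of $E/L$.

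Conversely, let $L\in\cl(V)$. Then $L\cong\co(t)$ and $V/L\cong\co(a)$ for some pair $(a,t)$. Let $B/L$ be the torsion subsheaf of $E/L$, so that $B\cap V=L$. The class of
\[
0\to V/L\to E/L\to S\to0
\]
is the image of $\xi$ in $\fib(V/L)=\fib(V)/\fib(L)$. If $\xi\notin\fib(L)$, then $E/L\cong\co'(a)$ by \eqref{eq:unique}, and $B=L\in\mathcal B$. If $\xi\in\fib(L)$, the sequence splits. Then $E/B\cong\co(a)$, and $B$ is a torsion-free extension of $S$ by $L$. So $B\cong\co'(t)$ by \eqref{eq:unique}, and $B\in\mathcal B'$.

We have obtained a bijection $\mathcal B\sqcup\mathcal B'\to\cl(V)$, under which $\mathcal B'$ corresponds to the $L$ with $\xi\in\fib(L)$. By Lemma \ref{lem:interp} there is exactly one such $L$, and there are $q^d$ others.
\end{proof}

\subsection{The relations (R6) and (R7)}

\begin{proposition}\label{prop:serre}
In $\SDH$ we have
\[
\bS_w(e_S,e_S;x_0)=0,\qquad \sum_{(a,t)}v^{a-t}\,\bS_w(x_a,x_t;e_S)=0 .
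\]
That is, \textup{(R6)} and \textup{(R7)} between $\star$ and $[i,1]$ hold with upper signs and $m_1=m_2=n=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:table},
\begin{align*}
\bS_w(e_S,e_S;x_0)&=\big[e_S,[e_S,x_0]_{w^{-1}}\big]_w=\kappa[e_S,y_0]_w=0,\\
\bS_w(x_a,x_t;e_S)&=[e_S,x_a]_{w^{-1}}\,x_t-w\,x_a\,[e_S,x_t]_{w^{-1}}=\kappa(y_ax_t-w\,x_ay_t).
\end{align*}
So it remains to prove that
\begin{equation}\label{eq:reduced}
\sum_{(a,t)}v^{a-t}(y_ax_t-w\,x_ay_t)=0 .
\end{equation}
By (W2), (W3) and \eqref{eq:two}, we have $\langle\co'(a),\co(t)\rangle=t-a+1-d$ and $\langle\co(a),\co'(t)\rangle=t-a+1$. By (H3), the coefficient of $e_E$ in \eqref{eq:reduced} is therefore
\[
\frac{(q-1)^2}{|\Aut E|}\,v^{1-d}\big(N(E)-q^dN'(E)\big).
\]
This is zero by Lemma \ref{lem:count}.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\end{document}
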